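\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[boxruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pbdn}{\mathcal{PBD}_n}
\newcommand{\dtv}{d_{TV}}
\newcommand{\dk}{d_{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\mathbf{i}}
\newcommand{\ypbd}{\textbf{Yes PBD}}
\newcommand{\npbd}{\textbf{No PBD}}

\title{Testing Poisson Binomial Distributions by Counting Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
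\maketitle

\begin{abstract}
Acharya and Daskalakis showed that $O(n^{1/4})$ samples suffice to decide whether a distribution on $\{0,\ldots,n\}$ is that of a sum of $n$ independent Bernoullis, or is far from every such distribution. We give a short proof of their theorem, including its dependence on the distance parameter and its running time. The tester fits a Poisson Binomial distribution to the empirical distribution function, and accepts unless the samples collide more often than the fit predicts. Its analysis rests on unimodality and one variance bound. No learning algorithm, cover theorem or translated Poisson approximation is imported.
\end{abstract}

\section{Introduction}\label{sec:intro}

Could $n$ machines be breaking down independently of one another, if all we see each day is how many of them are down? The daily counts admit this explanation exactly when their distribution lies in $\pbdn$, the set of Poisson Binomial distributions (PBDs) over $n$ variables. This leads to the following problem.

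\medskip\noindent{\sc PbdTesting:} From independent samples of an arbitrary distribution $P$ on $\{0,\ldots,n\}$, distinguish the case $P\in\pbdn$ from the case $\dtv(P,\pbdn)>\eps$.

\medskip A PBD is concentrated on about $\sqrt n$ points, so about $\sqrt n$ samples solve the problem by estimating the probabilities of those points. Acharya and Daskalakis~\cite{AD15} brought the exponent down to $1/4$, drawing on a substantial theory of learning and approximating PBDs. How much of that theory is needed? We show that a few classical facts are enough to prove the following.

\begin{Theorem}\label{thm:main}
For $n\ge1$ and $0<\eps,\delta\le 1/2$, there is an algorithm that draws
\[
O\left(\frac{n^{1/4}\sqrt{\log(1/\eps)}}{\eps^2}+\frac{\log^2(1/\eps)}{\eps^4}\right)\cdot\log(1/\delta)
\]
samples from a distribution $P$ on $\{0,\ldots,n\}$ and has the following guarantee. With probability at least $1-\delta$, it answers \ypbd\ when $P\in\pbdn$, and \npbd\ when $\dtv(P,\pbdn)>\eps$. It runs in time
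\[
O\left(\frac{n^{1/4}\sqrt{\log(1/\eps)}}{\eps^2}+(1/\eps)^{O(\log(1/\eps))}\right)\cdot\log(1/\delta).
\]
\end{Theorem}

\noindent We prove this in Section~\ref{sec:test}.\footnote{Reading a sample and performing an arithmetic operation each take unit time. Values of $\eps$ or $\delta$ above $1/2$ are handled by replacing them with $1/2$.} It implies the main theorem of~\cite{AD15}, which is the same statement with the larger second terms $\log^{2.5}(1/\eps)/\eps^6$ and $(1/\eps)^{O(\log^2(1/\eps))}$. That paper also has a separate lower bound, showing that the exponent $1/4$ is optimal, which we do not revisit.

\subsection{Related work and our approach}\label{sec:approach}

The tester of~\cite{AD15} starts from the proper learner of~\cite{DDS12}, which in turn rests on the cover theorem of~\cite{DP15}. If the learned variance is small, it runs a tolerant $\ell_1$ test. Otherwise it estimates the mean and variance, passes to a translated Poisson distribution using~\cite{Rol07,BL06}, compares that with the learned PBD, and runs a Poissonized $\ell_2$ test.

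Later work placed the problem in general frameworks. Canonne, Diakonikolas, Gouleakis and Rubinfeld~\cite{CDGR16} split the domain into intervals and test uniformity on each. Their leading term is $\tilde O(n^{1/4}/\eps^{7/2})$, so they do not recover the theorem of~\cite{AD15}. The framework of~\cite{ADK15} needs a $\chi^2$ learner for the class, and a way to compute the distance to it. Canonne, Diakonikolas and Stewart~\cite{CDS18} use
\[
O\big(n^{1/4}\log^{1/4}(1/\eps)/\eps^2+\log^2(1/\eps)/\eps^2\big)
\]
samples and time $n^{1/4}\tilde O(1/\eps^2)+(1/\eps)^{O(\log\log(1/\eps))}$. Their tester finds and checks an effective support, treats small variance separately, tests Fourier sparsity, and projects the learned Fourier coefficients onto the class using the structure theory of PBDs. Their sample bound and the second term of their running time are better than ours. Our contribution is the simplicity of the proof.

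\paragraph{Our Approach.} We keep the plan of~\cite{AD15}, which is to find a hypothesis $Q$ and estimate its $\ell_2$ distance from $P$. The difference is that we only ask $Q$ to be a PBD whose \emph{distribution function} is close to that of $P$. Distribution functions can be learned with no assumption on $P$, so this closeness is available even when $P$ is far from $\pbdn$. Now write
\begin{equation}\label{eq:key}
\|P-Q\|_2^2=\|P\|_2^2-\|Q\|_2^2-2\langle P-Q,Q\rangle .
\end{equation}
Since $Q$ is unimodal, it is a positive combination of indicators of intervals, and $P-Q$ nearly sums to zero on every interval. So the last term of~\eqref{eq:key} is negligible, and the only unknown left is the collision probability $\|P\|_2^2$. If $P$ is itself a PBD, then $\langle P-Q,P\rangle$ is negligible for the same reason, and hence so is $\|P-Q\|_2^2$. If $P$ is far from $\pbdn$, then $\|P-Q\|_2^2$ is large by Cauchy--Schwarz. This is the whole proof of the sample bound, and it treats all variances at once. The collision statistic is due to Goldreich and Ron~\cite{GR00}; see~\cite{BFRSW13,DGPP16} for analyses of its variance.

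Only the running time requires more, namely a fast search for $Q$. As in~\cite{DP15,DDS12}, the search has two cases.
\begin{itemize}
\item \textbf{Small variance.} We enumerate shifted sums of $O(\log(1/\eps))$ Binomials. That logarithmically many moments nearly determine a PBD is due to Daskalakis and Papadimitriou~\cite{DP15}, who treat parameters on either side of $1/2$ separately, using an expansion of Roos. That logarithmically many distinct parameters then suffice is due to Diakonikolas, Kane and Stewart~\cite{DKS16}, who use Taylor expansion in the Fourier domain and the degree principle~\cite{Rie12}. Extremal arguments of this kind go back to Hoeffding~\cite{Hoe56}. Lemma~\ref{lem:few} proves the version we need directly, by the standard Vandermonde argument and one Taylor estimate.
\item \textbf{Large variance.} Because we only match distribution functions, the Berry--Esseen theorem suffices. The search amounts to intersecting a polygon with an ellipse.
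\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $\im=\sqrt{-1}$. We view distributions on the integers as vectors, with the usual norms and inner product.

\begin{Definition}
The PBD with \emph{parameters} $p\in[0,1]^n$ is the distribution of $X=\sum_{i=1}^nX_i$, where the $X_i$ are independent Bernoullis with means $p_i$. Its mean is $\mu=\sum_i p_i$ and its variance is $\sigma^2=\sum_i p_i(1-p_i)$.
\end{Definition}

\begin{Definition}
The \emph{total variation distance} is $\dtv(P,Q)=\frac12\|P-Q\|_1=\sum_i(Q(i)-P(i))_+$. The \emph{Kolmogorov distance} between distributions on $\mathbb R$ is $\dk(P,Q)=\sup_x|P((-\infty,x])-Q((-\infty,x])|$. A function is \emph{unimodal} if each of its superlevel sets is an interval.
\end{Definition}

Note that $\dk\le\dtv$. We quote four classical facts.

\begin{Fact}[see \cite{KG71}]\label{f:uni}
The mass function of every PBD is unimodal on the integers.
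\end{Fact}

\begin{Fact}[Dvoretzky--Kiefer--Wolfowitz~\cite{Mas90}]\label{f:dkw}
For any $P$ and $\eta>0$, the empirical distribution $\hat P$ of $m$ independent samples from $P$ satisfies $\Pr[\dk(P,\hat P)>\eta]\le 2e^{-2m\eta^2}$.
\end{Fact}

\begin{Fact}[Le Cam~\cite{LC60}]\label{f:lecam}
For integers $\ell\ge1$ and $0\le\lambda\le \ell$, we have $\dtv(\Bin(\ell,\lambda/\ell),\mathrm{Poisson}(\lambda))\le\lambda^2/\ell$.
\end{Fact}

\begin{Fact}[Berry--Esseen; see \cite{She10} for the constant]\label{f:be}
A PBD $Q$ with mean $\mu$ and variance $\sigma^2>0$ satisfies $\dk(Q,\cN(\mu,\sigma^2))\le\sigma^{-3}\sum_i\EE|X_i-p_i|^3\le1/\sigma$.
\end{Fact}

The last two are needed only for the running time. The next two lemmas are also standard, and we include their proofs.

\begin{Lemma}\label{lem:layer}
If $f:\mathbb R\to[0,M]$ is unimodal, $X\sim P$ and $X'\sim P'$, then $|\EE f(X)-\EE f(X')|\le2M\,\dk(P,P')$. In particular, if $P,P'$ are distributions on the integers and $Q$ is a PBD, then
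\[
|\langle P-P',Q\rangle|\le2\|Q\|_\infty\,\dk(P,P').
\]
\end{Lemma}
\begin{proof}
We have $\EE f(X)=\int_0^MP(\{f>y\})\,dy$, and $P$ and $P'$ differ by at most $2\dk(P,P')$ on any interval. For the second statement take $f(x)=Q(\lceil x\rceil)$, which is unimodal by Fact~\ref{f:uni}.
\end{proof}

\begin{Lemma}\label{lem:shape}
Let $Q$ be a PBD with mean $\mu$ and variance $\sigma^2$, and let $X\sim Q$. Then
\begin{itemize}
\item[(a)] $\EE e^{x(X-\mu)}\le e^{14\sigma^2x^2}$ for $x\in[-2\pi,2\pi]$;
\item[(b)] $|\EE e^{\im tX}|\le e^{-\sigma^2t^2/5}$ for $t\in[-\pi,\pi]$;
\item[(c)] $\|Q\|_\infty$ and $\|Q\|_2^2$ are both $\Theta(1/(1+\sigma))$.
\end{itemize}
\end{Lemma}
\begin{proof}
By independence, it suffices to prove (a) and (b) for one Bernoulli. Part (a) then follows from $e^y\le1+y+14y^2$ for $|y|\le2\pi$. Part (b) follows from $|1-p+pe^{\im t}|^2=1-4p(1-p)\sin^2(t/2)$ and $\sin^2(t/2)\ge t^2/10$.

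Fourier inversion and (b) give $\|Q\|_2^2\le\|Q\|_\infty\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\sigma^2t^2/5}dt=O(1/(1+\sigma))$. By Chebyshev's inequality, at most $4\sigma+1$ integers carry mass at least $3/4$. So $\|Q\|_2^2\ge(3/4)^2/(4\sigma+1)$ by Cauchy--Schwarz.
\end{proof}

\section{Testing PBD's}\label{sec:test}

The tester is Algorithm~\ref{alg:test}, in which $C$ is a large absolute constant.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{Fit and Count}}\label{alg:test}
\KwIn{$n$, $\eps$, and sample access to $P$}
Set $L=\log(4/\eps)$, \ $\eta=1/\lceil CL/\eps^2\rceil$, \ $m=2/\eta^2$, \ $k=m+\lceil Cn^{1/4}\sqrt L/\eps^2\rceil$.\;
Run \texttt{Fit} on $m$ samples to get $(\sigma,r)$. If it fails, output \npbd\ and stop.\;
Draw $k$ fresh samples, and let $T$ be the fraction of the $\binom k2$ pairs that are equal.\;
Set $\tau=\eps^2/\big(128(\sigma\sqrt L+L)\big)$. Output \ypbd\ if $T\le r+\tau/2$, and \npbd\ otherwise.\;
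\end{algorithm}

The subroutine \texttt{Fit} reports the standard deviation and collision probability of a PBD that matches the data in Kolmogorov distance.

\begin{Lemma}\label{lem:fit}
Let $1/\eta\ge10$ be an integer, and let $\hat P$ be the empirical distribution of $m=2/\eta^2$ given points of $\{0,\ldots,n\}$. There is a deterministic procedure \texttt{Fit}, running in time $(1/\eta)^{O(\log(1/\eta))}$, that either fails or returns a pair $(\sigma,r)$, such that:
\begin{itemize}
\item[(i)] If it returns $(\sigma,r)$, then some $Q\in\pbdn$ of variance $\sigma^2$ satisfies $\dk(\hat P,Q)\le4\eta$ and $\big|r-\|Q\|_2^2\big|=O(\eta/(1+\sigma))$.
\item[(ii)] If $\dk(\hat P,P)\le\eta$ for some $P\in\pbdn$, then it does not fail.
\end{itemize}
\end{Lemma}

Without the time bound the lemma is immediate: try all parameter vectors on a grid of mesh $\eta/n$. Thus Section~\ref{sec:collide} alone gives the sample bound. The fast procedure is built in Sections~\ref{sec:sparse} and~\ref{sec:heavy}.

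\subsection{The collision test}\label{sec:collide}

Fix the first $m$ samples. Suppose that $\dk(P,\hat P)\le\eta$ and that \texttt{Fit} returned $(\sigma,r)$. Take $Q$ from Lemma~\ref{lem:fit}(i), so that $\dk(P,Q)\le5\eta$, and put
\[
D=\|P-Q\|_2^2,\qquad h=1/(1+\sigma).
\]
In this subsection the constants in $O(\cdot)$ do not depend on $C$. Lemma~\ref{lem:shape}(c) gives
\begin{equation}\label{eq:norms}
\|Q\|_\infty=O(h),\qquad \|P\|_2^2\le2\|Q\|_2^2+2D=O(h+D).
\end{equation}
The parameters were chosen so that
\begin{equation}\label{eq:params}
\tau\le h,\qquad \eta h=O(\tau/C),\qquad \sqrt h/k=O(\tau/C).
\end{equation}
The first two hold because $1+\sigma\le\sigma\sqrt L+L\le L(1+\sigma)$. The third holds because $\sigma\le\sqrt n$, so that $\sqrt h\,(\sigma\sqrt L+L)\le n^{1/4}\sqrt L+L\le k\eps^2/C$.

We first show that $D$ separates the two cases, and then that $T-r$ estimates $D$.

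\begin{Claim}\label{clm:gap}
If $P\in\pbdn$, then $D\le\tau/5$. If $\dtv(P,\pbdn)>\eps$, then $D>\tau$.
\end{Claim}
\begin{proof}
If $P\in\pbdn$, then $\|P\|_\infty=O(\|P\|_2^2)$ by Lemma~\ref{lem:shape}(c). So Lemma~\ref{lem:layer}, \eqref{eq:norms} and~\eqref{eq:params} give
\[
D=\langle P-Q,P\rangle-\langle P-Q,Q\rangle\le10\eta\,(\|P\|_\infty+\|Q\|_\infty)=O(\eta h+\eta D)=O\Big(\frac{\tau+D}C\Big).
\]
For large $C$ this forces $D\le\tau/5$.

Now let $\dtv(P,\pbdn)>\eps$. Let $I$ be the set of integers within $15(\sigma\sqrt L+L)$ of the mean of $Q$, so that $|I|\le\eps^2/(4\tau)$. Markov's inequality and Lemma~\ref{lem:shape}(a), with $x=\pm\sqrt L/(\sigma+\sqrt L)$, show that $Q$ has mass at most $2e^{14L-15L}=\eps/2$ outside $I$. By Cauchy--Schwarz,
\[
\eps<\sum_i(Q(i)-P(i))_+\le\frac\eps2+\sqrt{|I|D}\le\frac\eps2+\frac\eps2\sqrt{D/\tau}.
\]
Hence $D>\tau$.
\end{proof}

\begin{Claim}\label{clm:est}
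With probability at least $0.9$ over the fresh samples, $|T-r-D|\le(D+\tau)/4$.
\end{Claim}
\begin{proof}
We have $\EE T=\|P\|_2^2$. By~\eqref{eq:key} and Lemmas~\ref{lem:layer} and~\ref{lem:fit}(i), the bias is
\[
|\EE T-r-D|\le 2|\langle P-Q,Q\rangle|+\big|\|Q\|_2^2-r\big|=O(\eta h)=O(\tau/C).
\]
The statistic $T$ is an average of $\binom k2$ indicators, each of variance at most $\|P\|_2^2$. Two distinct indicators are independent unless they share a sample. There are $k(k-1)(k-2)$ ordered pairs that do, each with covariance at most $\sum_iP(i)^3$. Hence
\[
\Var T\le\frac{4\|P\|_2^2}{k^2}+\frac4k\sum_iP(i)^3 .
\]
From $P(i)^2\le2(P(i)-Q(i))^2+2Q(i)^2$ and $P(i)\le\|P\|_2$ we get $\sum_iP(i)^3\le2\|P\|_2D+2\|Q\|_\infty^2$. Put $u=\|P\|_2/k$. By~\eqref{eq:norms} and~\eqref{eq:params},
\[
u^2=O\Big(\frac h{k^2}\Big(1+\frac Dh\Big)\Big)=O\Big(\frac{\tau^2}{C^2}\Big(1+\frac D\tau\Big)\Big),\qquad\text{so}\qquad u=O\Big(\frac{D+\tau}C\Big).
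\]
Since $1/k\le\eta^2$, it follows that $\Var T\le4u^2+8uD+O(\eta^2h^2)=O((D+\tau)^2/C)$. For large $C$, Chebyshev's inequality gives the claim.
\end{proof}

On the event of Claim~\ref{clm:est}, $D\le\tau/5$ implies $T-r\le\tau/2$, and $D>\tau$ implies $T-r>\tau/2$. By Claim~\ref{clm:gap}, the algorithm then answers correctly.

\subsection{Fitting: sparse case}\label{sec:sparse}

\texttt{Fit} runs two searches and fails only if both do. The output of either will satisfy part~(i) of Lemma~\ref{lem:fit}. For part~(ii), the first search succeeds when $P$ has standard deviation below $1/\eta$, and the second succeeds otherwise. The first rests on the following lemma.

\begin{Lemma}\label{lem:few}
For every $P\in\pbdn$ and integer $d\ge2$, there is $P'\in\pbdn$ with the same mean and variance, whose parameters take at most $d$ distinct values in $(0,1)$, such that $\|P-P'\|_\infty\le2e^{-d/500}$.
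\end{Lemma}
\begin{proof}
Let $P$ have parameters $p$. Among the $q\in[0,1]^n$ with $\sum_iq_i^j=\sum_ip_i^j$ for $j=1,\ldots,d$, choose by compactness one that maximizes $\sum_iq_i^{d+1}$. Let $P'$ have parameters $q$. Suppose that $d+1$ coordinates of $q$ had distinct values in $(0,1)$. The Jacobian $(jq_i^{j-1})$ of the first $d+1$ power sums in these coordinates is a rescaled Vandermonde matrix, so it is invertible. By the inverse function theorem we could raise the last power sum and keep the others fixed, a contradiction.

Let $X\sim P$ and $X'\sim P'$. The expectation $\EE\binom Xj$ is the $j$th elementary symmetric polynomial of $p$, which by Newton's identities is determined by the first $j$ power sums. So $X$ and $X'$ have the same first $d$ moments, and in particular the same mean $\mu$ and variance $\sigma^2$. Put $Y=X-\mu$ and $Y'=X'-\mu$. For $|t|\le\pi$, the exponential series and Lemma~\ref{lem:shape}(a) give
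\begin{align*}
|\EE e^{\im tX}-\EE e^{\im tX'}|=|\EE e^{\im tY}-\EE e^{\im tY'}|
&\le\sum_{j>d}\frac{\EE|tY|^j+\EE|tY'|^j}{j!}\\
&\le2^{-d-1}\big(\EE e^{2|tY|}+\EE e^{2|tY'|}\big)\le2^{1-d}e^{56\sigma^2t^2}.
\end{align*}
If $\sigma^2t^2\le d/100$, the right side is at most $2e^{-d/8}$. Otherwise the left side is at most $2e^{-d/500}$, by Lemma~\ref{lem:shape}(b). Fourier inversion completes the proof.
\end{proof}

\paragraph{The search.} Let $d=\lceil2000\log(1/\eta)\rceil$ and $N=9d/\eta^5$. Consider the members of $\pbdn$ of the form
\begin{equation}\label{eq:form}
b+\Bin(n_1,q_1)+\cdots+\Bin(n_d,q_d),\qquad b+n_1+\cdots+n_d\le n,
\end{equation}
with independent summands and integers $b,n_j\ge0$. Call one a \emph{candidate} if every $n_j\le N$, every $q_j$ is a multiple of $1/N^2$, and $[b,b+dN]$ contains one of the $m$ given points. There are at most
\[
m(dN+1)\big((N+1)(N^2+1)\big)^d=(1/\eta)^{O(\log(1/\eta))}
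\]
candidates. For each candidate $Q$, compute its mass function by convolution, and then $\dk(\hat P,Q)$, in time $\poly(1/\eta)$. If this distance is at most $3\eta$, return the standard deviation of $Q$ and $r=\|Q\|_2^2$. Any such output satisfies~(i).

\paragraph{Finishing the sparse case.} Suppose that $P\in\pbdn$ has standard deviation $\sigma<1/\eta$ and that $\dk(\hat P,P)\le\eta$. Lemma~\ref{lem:few} gives $P'$ of the form~\eqref{eq:form} with $\|P-P'\|_\infty\le2\eta^4$. By Chebyshev's inequality, all but $\eta^2$ of the mass of $P$ lies on at most $3/\eta^2$ integers. So $\dtv(P,P')\le\eta^2+6\eta^2\le\eta$.

We now round each Binomial in $P'$. Put $\lambda=n_j\min\{q_j,1-q_j\}$, so that $\lambda\le2\sigma^2\le2/\eta^2$. If $n_j>N$, replace $\Bin(n_j,q_j)$ by
\[
\Bin(N,\lambda/N)\quad\text{if }q_j\le1/2,\qquad\qquad (n_j-N)+\Bin(N,1-\lambda/N)\quad\text{if }q_j>1/2.
\]
This preserves the form~\eqref{eq:form}. By Fact~\ref{f:lecam}, applied to the successes or to the failures, it costs at most $2\lambda^2/N$ in total variation. Then round the success probability to a multiple of $1/N^2$, which costs at most $1/N$ by coupling the trials. The total cost is at most $9d/(\eta^4N)=\eta$, so the resulting $Q$ has $\dk(\hat P,Q)\le3\eta$. In particular $\hat P([b,b+dN])\ge1-6\eta>0$, where $b$ is the shift of $Q$. Thus $Q$ is a candidate, and the search succeeds.

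\subsection{Fitting: heavy case}\label{sec:heavy}

The second search looks for real numbers $\mu,\sigma$ with
\begin{equation}\label{eq:heavy}
\sigma\ge1/\eta,\qquad \sigma^2\le\mu-\mu^2/n,\qquad \dk(\hat P,\cN(\mu,\sigma^2))\le2\eta,
\end{equation}
and returns $\sigma$ and $r=1/(2\sqrt\pi\,\sigma)$. If $P\in\pbdn$ has standard deviation at least $1/\eta$ and $\dk(\hat P,P)\le\eta$, then its own mean and standard deviation are a solution. This follows from $\sum_ip_i^2\ge\mu^2/n$ and Fact~\ref{f:be}.

\paragraph{The search.} Let $x_1\le\cdots\le x_m$ be the given points, and let $\Phi$ be the standard normal distribution function. The last condition in~\eqref{eq:heavy} says that $\frac jm-2\eta\le\Phi\big(\frac{x_j-\mu}\sigma\big)\le\frac{j-1}m+2\eta$ for all $j$. Equivalently,
\[
\mu+\sigma\,\Phi^{-1}\Big(\frac jm-2\eta\Big)\le x_j\le\mu+\sigma\,\Phi^{-1}\Big(\frac{j-1}m+2\eta\Big),
\]
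where an inequality is dropped if the argument of $\Phi^{-1}$ is outside $(0,1)$. The arguments are multiples of $1/m$, so in time $\poly(1/\eta)$ we can compute these values of $\Phi^{-1}$ to within $\eta$, rounding so as to relax the inequalities. This loses no solution and, as $\Phi'\le1$, at worst weakens $2\eta$ to $3\eta$ in~\eqref{eq:heavy}.

Together with $\sigma\ge1/\eta$, these are at most $2m+1$ linear constraints on $(\mu,\sigma)$. We minimize the convex quadratic $\sigma^2+\mu^2/n-\mu$ subject to them, and succeed if they are feasible and the minimum is at most $0$. The unconstrained minimizer has $\sigma=0$, so the constrained one lies on a constraint line. On each line we minimize a quadratic over an interval, which takes $O(m^2)$ time in all.

\paragraph{Finishing the heavy case.} It remains to check~(i) for the pair found. Since $\mu-\mu^2/n>0$, we have $0<\mu<n$. On the convex set $\{p\in[0,1]^n:\sum_ip_i=\mu\}$, the variance $\sum_ip_i(1-p_i)$ equals $\mu-\mu^2/n$ when all $p_i$ are equal, and is at most $1/4$ when all but one are $0$ or $1$. By continuity, some $Q\in\pbdn$ has mean $\mu$ and variance $\sigma^2$. Fact~\ref{f:be} gives $\dk(\hat P,Q)\le4\eta$.

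Let $X\sim Q$, and let $Z\sim\cN(\mu,\sigma^2)$ have density $g$. Writing $\approx$ for equality up to $O(1/\sigma^2)$,
\[
\|Q\|_2^2=\EE\,Q(X)\approx\EE\,Q(\lceil Z\rceil)=\sum_iQ(i)\int_{i-1}^ig\approx\EE\,g(X)\approx\EE\,g(Z)=\frac1{2\sqrt\pi\,\sigma}=r.
\]
The first and third approximations follow from Lemma~\ref{lem:layer} and Fact~\ref{f:be}, because $Q(\lceil\cdot\rceil)$ and $g$ are unimodal with maximum $O(1/\sigma)$. The second follows from $|g'|\le1/\sigma^2$. Finally $1/\sigma^2\le2\eta/(1+\sigma)$, which gives~(i) and completes the proof of Lemma~\ref{lem:fit}.\qed

\subsection{Correctness and complexity of the overall algorithm}

By Fact~\ref{f:dkw}, $\dk(P,\hat P)\le\eta$ with probability at least $1-2e^{-4}>0.96$. Assume this holds. If \texttt{Fit} fails, then $P\notin\pbdn$ by Lemma~\ref{lem:fit}(ii), and \npbd\ is a valid answer. Otherwise, by Section~\ref{sec:collide}, the answer is correct with probability at least $0.9$. So one run succeeds with probability at least $0.86$, and the majority of $O(\log(1/\delta))$ independent runs succeeds with probability at least $1-\delta$.

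One run draws at most $m+k=O(n^{1/4}\sqrt L/\eps^2+L^2/\eps^4)$ samples, where $L=\Theta(\log(1/\eps))$. \texttt{Fit} takes time $(1/\eta)^{O(\log(1/\eta))}=(1/\eps)^{O(\log(1/\eps))}$. Since $k^4>n$, each sample has at most four digits in base $k$. Radix sort therefore finds the multiplicities of the samples, and hence $T$, in time $O(k)$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
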